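# Same-sign Tops: An Exact Bound on Self-conjugate Exchange of Any Spin

Claude

*Autonomous unpublished manuscript*

**Abstract.** Same-sign top production is known, case by case, to constrain a real scalar or vector that contributes to the top forward-backward asymmetry ${\cal A}_{FB}$. We replace these case studies by an inequality. It holds for any number of real color-singlet and color-octet bosons, with any masses, spins and form factors, provided their $u$–$t$ couplings have aligned phases. At every energy and $|\cos\theta|$, the part of the new $u\bar u\to t\bar t$ amplitude that interferes with QCD has a cross-section no larger than that of $uu\to tt$. This bounds every $t\bar t$ asymmetry. For scalars and vectors heavier than the top, the interference raises the high-mass ${\cal A}_{FB}$ by at most $0.21\,(\sigma_{tt}/{\rm pb})^{1/2}$, which is below $0.01$ at the cross-section limit quoted by ATLAS. For scalars and vectors with arbitrary phases, we prove that the same-sign rate vanishes only if top number is conserved, and that scalars cannot cancel a $Z'$ at large transverse momentum.

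## 1 Introduction

The top forward-backward asymmetry at the Tevatron once exceeded its Standard Model (SM) estimate by about $0.1$. The final value, $0.128\pm0.025$ [1], is compatible with the NNLO prediction $0.095\pm0.007$ [2], but leaves room for a shift of several percent. Many of the models proposed for the excess use a neutral boson with a flavor-changing $u$–$t$ coupling, exchanged in the $t$-channel [3–5].

If this boson is its own antiparticle, it also mediates $uu\to tt$. The connection was exploited for a $Z'$ in [4,6], and for heavy scalars and vectors through dimension-six operators in [7,8]. Atwood, Gupta and Soni [9] scanned single mediators with masses of $0.2$–$4$ TeV, couplings up to one and six chiral structures. They found none that reproduced the asymmetry within the same-sign limit. ATLAS has since lowered that limit to $1.6$ fb for contact interactions [10].

These exclusions concern one mediator at a time, and Ref. [7] stresses that the relation can fail when there are several. Two degenerate bosons can form a complex field that carries a conserved top number [4,11]. Partial cancellations have also been used, between two scalars [12] and between a $Z'$ and scalars [13]. Spin two has been studied in a particular model [14].

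In this paper we treat all spins and any number of mediators together. Let $\hat\sigma_X$ be the $u\bar u\to t\bar t$ cross-section from the new exchanges alone. Let $\hat\sigma_\parallel$ be its part in the helicity and color states that QCD populates. Our main result is

$$
\kappa^2\hat\sigma_\parallel\le\hat\sigma_{tt},\qquad \kappa^2\hat\sigma_X\le3\,\hat\sigma_{tt},\tag{1}
$$

where $\kappa>0$ measures the alignment of the coupling phases. For a single scalar or vector with constant couplings, $\kappa=1$. The inequalities are exact in the top mass and involve no expansion in the mediator masses.

The proof rests on a positivity property similar in spirit to reflection positivity [15]. The dispersive bounds of [16] work in the other direction, limiting flavor-violating contact terms by flavor-conserving ones.

Section 2 defines the interactions and section 3 proves Eq. (1). Section 4 derives the bounds on asymmetries and examines the cancellations allowed by arbitrary phases. Section 5 collects our findings.

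## 2 The General Self-conjugate Interactions

We work at tree level, with top mass $m$ and a massless up quark. Consider real bosons $X_a$ of mass $M_a$ and spin $J_a$, each a color singlet or octet, with

$$
{\cal L}=\sum_a X_a\cdot(j_a+j_a^\dagger).
$$

The current $j_a$ turns $u$ into $t$, and the sum may include a continuum of masses. Omitting the color matrix $1$ or $T^A$, we take

$$
\begin{aligned}
\langle t(p',\sigma)|j_a|u(p,h)\rangle&=i^{J}e^{i\phi_{ah}}\,V_{h\sigma},\\
V_{h\sigma}^{\mu_1\dots\mu_J}&=\bar u(p',\sigma)\left[U^{\mu_1\dots\mu_J}+\gamma^{(\mu_1}W^{\mu_2\dots\mu_J)}\right]u(p,h).
\end{aligned}\tag{2}
$$

Here $h=L,R$, and $\sigma$ is the top spin. The tensors $U$ and $W$ are built from $p$, $p'$ and the metric $g$. Their coefficients are arbitrary real functions of $t=q^2$, where $q=p-p'$, and may depend on $a$ and $h$.

We write the propagator as $i(-1)^JN/(t-M^2)$ and set $\eta=g-qq/M^2$. The following mediators may be combined freely:

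- scalars ($N=1$) and vectors ($N=\eta$), with any vertex of the form (2);
- spin-two fields with the stress-tensor vertex $U=0$, $W\propto p+p'$, and the Fierz–Pauli numerator $N_{\mu\nu,\rho\lambda}=\frac12(\eta_{\mu\rho}\eta_{\nu\lambda}+\eta_{\mu\lambda}\eta_{\nu\rho})-\frac13\eta_{\mu\nu}\eta_{\rho\lambda}$;
- fields of any spin with $V$ transverse and traceless, so that $N$ acts as a product of metrics.

Any vertex (2) can be brought to the last form without changing its on-shell value. One multiplies it by $(t/M^2)^J$ times the spin-$J$ projector, a product which is polynomial in $q$. Other off-shell continuations differ by contact terms, which we do not include. Flavor-diagonal couplings and charged mediators are also outside our scope.

Rephasing $u_L$ or $u_R$ shifts all the $\phi_{aL}$ or all the $\phi_{aR}$ together. Making the best such choice, we define

$$
\kappa=\min_{a,h}\cos2\phi_{ah},\tag{3}
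$$

and call the sector *aligned* if $\kappa=1$. A single scalar, vector or spin-two field with constant complex left- and right-handed couplings is always aligned. So is any collection of currents built from $\partial^\mu$ and $i\gamma^\mu$ with real coefficients. We assume $\kappa>0$ until section 4.3.

## 3 Correlation between $t\bar t$ and $tt$ Production

### 3.1 A positive matrix

Consider $u(p_1)u(p_2)\to t(p_3)t(p_4)$ in the center-of-mass frame, with the axis $\mu=2$ normal to the scattering plane. The rotation by $\pi$ about this axis is $R={\rm diag}(1,-1,1,-1)$. It gives $p_2=Rp_1$, $p_4=Rp_3$ and $Rq=-q$, where $q=p_1-p_3$.

In the chiral representation, $\gamma^2$ is imaginary while $\gamma^0,\gamma^1,\gamma^3,\gamma_5$ are real. We can therefore choose real spinors for particles 1 and 3. We define the spinors of 2 and 4 by applying the rotation, whose spinor matrix is also real.

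Let $V_\alpha$, with $\alpha=(h,\sigma)$, be the vertex for $1\to3$. It has three properties.

(a) The vertex for $2\to4$ is $RV_{\alpha'}$.

(b) A component of $V_\alpha$ is real if an even number of its indices equal 2, and imaginary otherwise.

(c) The antiquark vertex $\bar u(p_2)\to\bar t(p_4)$ is the complex conjugate of the quark vertex $2\to4$, up to a sign that depends only on $J$.

To see (c), take $v=\gamma_5u$, so that $\bar v_2v_4=-(\bar u_4u_2)^*$ and $\bar v_2\gamma^\mu v_4=(\bar u_4\gamma^\mu u_2)^*$. Reversing the momenta multiplies $U$ by $(-1)^J$ and $W$ by $(-1)^{J-1}$. Both terms of Eq. (2) thus acquire the same sign.

We now show that each mediator has real, positive semidefinite $4\times4$ matrices $S^\pm$ such that

$$
\frac{V_\alpha\cdot N\cdot RV_{\alpha'}}{M^2-t}=(S^++S^-)_{\alpha\alpha'},\qquad
\frac{V_\alpha\cdot N\cdot RV^*_{\alpha'}}{M^2-t}=(S^+-S^-)_{\alpha\alpha'}.\tag{4}
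$$

The denominator is positive because $t<0$. Suppose first that $N$ is a product of metrics. Since $gR={\rm diag}(1,1,-1,1)$, property (b) turns the first numerator into $\sum V_\alpha V_{\alpha'}^*$, summed over all components with plus signs. The real components form a Gram matrix, which gives $S^+$. The imaginary components form another, which gives $S^-$. Conjugating $V_{\alpha'}$ reverses the sign of $S^-$ only.

For a vector, the $qq$ term adds $(q\cdot V_\alpha)(q\cdot V_{\alpha'})/M^2$ to both numerators. This is a further positive contribution to $S^+$.

For the Fierz–Pauli field, put $k^\mu=\bar u_3\gamma^\mu u_1$ and $P=p_1+p_3$, so that $V\propto\frac12(kP+Pk)$. Define

$$
G(v,w)=v^0w^0+v^1w^1+v^3w^3+(q\cdot v)(q\cdot w)/M^2 .
$$

The matrix $S^-$ is again a Gram matrix. On a real combination $k$ of the $k_\alpha$, the quadratic form of $(M^2-t)S^+$ is

$$
\tfrac12G(P,P)\,G(k,k)+\tfrac12G(P,k)^2-\tfrac13(1-m^2/M^2)^2(q\cdot k)^2 ,
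$$

where we used $P\cdot k=-q\cdot k$ and $q\cdot P=-m^2$. Since $(P^0)^2=s\ge|t|$, we have $G(P,P)\ge|t|+m^4/M^2$. Since $q$ is purely spatial, $G(k,k)\ge(q\cdot k)^2(1/|t|+1/M^2)$. By the Cauchy–Schwarz inequality their product is at least $(1+m^2/M^2)^2(q\cdot k)^2$. The first term therefore dominates the last, and Eq. (4) is established.

Let $S_a=S_a^++S_a^-$ and $O_a=\pm(S_a^+-S_a^-)$, where the sign will not matter. A prime on a matrix denotes the same construction for $1\to4$, that is, for the angle $\pi-\theta$. With color tensors $C$, the same-sign and opposite-sign amplitudes are

$$
\begin{aligned}
{\cal M}_{tt}&=\sum_a e^{i(\phi_{ah}+\phi_{ah'})}\left[C^t_a\,(S_a)_{h\sigma,h'\sigma'}+C^u_a\,(S'_a)_{h\sigma',h'\sigma}\right],\\
{\cal M}_X&=\sum_a e^{i(\phi_{ah}-\phi_{ah'})}\,\bar C_a\,(O_a)_{h\sigma,h'\sigma'} .
\end{aligned}\tag{5}
$$

In the first line, the factor $(-1)^J$ of the propagator has canceled $i^{2J}$ from the vertices. The Fermi sign of the $u$-channel term has canceled against the sign of a $2\pi$ rotation, since rotating the spinor of particle 4 gives minus that of particle 3.

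As matrices,

$$
-S_a\le O_a\le S_a .\tag{6}
$$

In this sense each mediator's same-sign amplitude dominates its opposite-sign amplitude. Properties (a)–(c) also hold for $V=\bar u[\gamma^\mu,\gamma^\nu]u$, so the argument includes the $\sigma^{\mu\nu}\otimes\sigma_{\mu\nu}$ exchange listed in [9].

### 3.2 The color sum

It remains to show that the $t$- and $u$-channel terms cannot cancel. Write $\langle X,Y\rangle={\rm Re\,Tr}\,X^\dagger Y$ and $\|X\|^2=\langle X,X\rangle$. The inner product of two positive semidefinite matrices is non-negative. Applied to $Y-X$ and $Y+X$, this gives

$$
-Y\le X\le Y\ \Longrightarrow\ \|X\|\le\|Y\| .\tag{7}
$$

Let $A$ and $B$ be the singlet and octet $t$-channel terms of ${\cal M}_{tt}$, and let $A'$ and $B'$ be the $u$-channel terms. Using ${\rm Tr}\,T^AT^A=4$ and ${\rm Tr}\,T^AT^BT^AT^B=-2/3$, the sum of $|{\cal M}_{tt}|^2$ over spins and colors is

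$$
\begin{aligned}
Q={}&9\left(\|A\|^2+\|A'\|^2\right)+2\left(\|B\|^2+\|B'\|^2\right)\\
&+6\langle A,A'\rangle+8\langle A,B'\rangle+8\langle B,A'\rangle-\tfrac43\langle B,B'\rangle .
\end{aligned}\tag{8}
$$

This is a non-negative real quadratic form, summed over spin entries. It can only decrease if we keep just the blocks $h=h'$ and take their real parts.

Let $S_{1h}$ and $S_{8h}$ be the $hh$ blocks of $\sum_aS_a$ for singlets and octets, and define $O_{1h}$ and $O_{8h}$ likewise. In each retained block, Eqs. (3) and (5) give $A\ge\kappa S_{1h}\ge0$ and $B\ge\kappa S_{8h}\ge0$, and similarly for $A'$ and $B'$. Every inner product in Eq. (8) is then non-negative. Hence the block contributes

$$
Q_h\ge9\left(\|A\|^2+\|A'\|^2\right)+\tfrac43\left(\|B\|^2+\|B'\|^2\right).\tag{9}
$$

With $Z=A-\frac43B$ and $Z'=A'-\frac43B'$, we also have the identity

$$
\begin{aligned}
Q_h-8\|A+\tfrac16B\|^2-8\|A'+\tfrac16B'\|^2={}&\|Z\|^2+\|Z'\|^2-\tfrac34\langle Z,Z'\rangle\\
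&+\tfrac{27}4\langle A,A'\rangle+7\langle A,B'\rangle+7\langle B,A'\rangle ,
\end{aligned}\tag{10}
$$

whose right-hand side is non-negative.

The QCD amplitude for $u\bar u\to t\bar t$ has $h=h'$ and is a color octet in the $s$-channel. On this octet, $t$-channel singlet and octet exchange have eigenvalues $1$ and $-1/6$. By Eqs. (6) and (7), the interfering part of ${\cal M}_X$ obeys

$$
\sum|{\cal M}_\parallel|^2=8\sum_h\|O_{1h}-\tfrac16O_{8h}\|^2\le8\sum_h\|S_{1h}+\tfrac16S_{8h}\|^2 .
$$

Combining this with Eqs. (7) and (10), we obtain

$$
\sum|{\cal M}_{tt}(\theta)|^2\ge\kappa^2\sum\left[|{\cal M}_\parallel(\theta)|^2+|{\cal M}_\parallel(\pi-\theta)|^2\right].\tag{11}
$$

For the whole of ${\cal M}_X$, let $\Phi_a={\rm diag}(e^{i\phi_{ah}})$. For each color representation $c=1,8$, put $\tilde S_c=\sum_a\Phi_aS_a\Phi_a^\dagger$ and $\tilde O_c=\sum_a\Phi_aO_a\Phi_a^\dagger$. Then $\|\tilde O_c\|\le\|\tilde S_c\|$.

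The matrix $\tilde S_c$ stays positive when its off-diagonal blocks change sign. By Eq. (7), those blocks have total norm no greater than the diagonal ones. Therefore

$$
\sum|{\cal M}_X|^2=9\|\tilde O_1\|^2+2\|\tilde O_8\|^2\le\sum_h\left(18\|S_{1h}\|^2+4\|S_{8h}\|^2\right).
$$

By Eq. (9), Eq. (11) thus also holds for ${\cal M}_X$, with $\kappa^2/3$ in place of $\kappa^2$.

The two processes have the same flux and initial-state averages, and the $tt$ phase space carries a factor $1/2$. **This proves Eq. (1) at every $s$ and in every interval of $|\cos\theta|$.**

The second constant improves for an aligned sector with a single color representation. Keeping all entries in Eq. (8), we have $Q\ge6(\|A\|^2+\|A'\|^2)$ for singlets and $Q\ge\frac43(\|B\|^2+\|B'\|^2)$ for octets. In either case

$$
\hat\sigma_X\le\tfrac32\,\hat\sigma_{tt}.\tag{12}
$$

The constant $3/2$ is optimal. It is approached by a chiral octet scalar at fixed angle as $s\to\infty$, where $B'\to B$ and $S^-=0$. The power $\kappa^2$ in Eq. (1) is also optimal, since two degenerate chiral mediators with phases $\pm\phi$ have $\hat\sigma_{tt}\propto\cos^22\phi$ at fixed $\hat\sigma_X$.

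## 4 Analysis and Results

### 4.1 Mediators of any spin

Write hadronic cross-sections as $\int ds\,L(s)\hat\sigma(s)$, and let $\sigma_0$ be the leading-order SM $t\bar t$ cross-section at the Tevatron. With $\sigma_{tt}$ evaluated at the LHC, define

$$
r=\sup_s\frac{L^{\rm Tev}_{u\bar u}(s)}{L^{\rm LHC}_{uu}(s)},\qquad \epsilon^2=\frac{r\,\sigma_{tt}}{\kappa^2\sigma_0}.
$$

Equation (1) gives $\sigma_\parallel\le\epsilon^2\sigma_0$ and $\sigma_X\le3\epsilon^2\sigma_0$ at the Tevatron.

Let $\sigma[\Omega]$ be the $t\bar t$ rate weighted by any function $\Omega$ of the tops and their decay products, with $|\Omega|\le1$. This weight acts neither on color nor on the incoming helicities, so only ${\cal M}_\parallel$ interferes with QCD. By the Cauchy–Schwarz inequality, the interference is at most $2\sqrt{\sigma_0\sigma_\parallel}$ in magnitude. Hence, for $\epsilon<1/2$,

$$
\left|\sigma[\Omega]-\sigma_0[\Omega]\right|\le(2\epsilon+3\epsilon^2)\,\sigma_0,\qquad
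|\delta{\cal A}_{FB}|\le\frac{2\epsilon+3\epsilon^2}{1-2\epsilon},\tag{13}
$$

where $\delta{\cal A}_{FB}$ is the asymmetry generated at tree level. The first inequality covers lepton asymmetries, polarizations and spin correlations as well. Both apply separately to each $m_{t\bar t}$ bin.

For orientation, $\sigma_0\approx6$ pb. A rough estimate from standard parton densities gives $r\approx0.2$ at 13 TeV, the ratio being largest at threshold. For $\kappa=1$ and $\sigma_{tt}=1.6$ fb, Eq. (13) then gives $|\delta{\cal A}_{FB}|\lesssim0.015$, and even $r=1$ would give only $0.035$. Conversely, a shift of $0.10$ requires $\sigma_{tt}\gtrsim55$ fb.

### 4.2 Scalars and vectors

We now take any number of scalars and vectors with $M_a\ge m$ and constant chiral couplings, $\lambda_{ah}$ and $g_{ah}$ respectively. In this case all hadronic integrals can be bounded by published coefficients, so no estimate of $r$ is needed.

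Put $x=m^2-t$, $x'=m^2-u$, $\beta^2=1-4m^2/s$ and $d_a=M_a^2-m^2\ge0$. Then $x+x'=s$ and $xx'=s(m^2+p_T^2)$. For each color representation and helicity,

$$
S_{ch}=F_{ch}\,\Gamma+H_{ch}\,bb^T,
$$

where $b_\sigma=\bar u_3u_1$, $\Gamma_{\sigma\sigma'}=k_\sigma\cdot Rk_{\sigma'}$, and

$$
F(x)=\sum_{\rm vectors}\frac{|g_a|^2}{d_a+x},\qquad
H(x)=\sum_{\rm scalars}\frac{|\lambda_a|^2}{d_a+x}+\sum_{\rm vectors}\frac{m^2}{M_a^2}\frac{|g_a|^2}{d_a+x}.
$$

The required Dirac traces are

$$
\|\Gamma\|^2=4s(s-2m^2),\quad\|bb^T\|^2=x^2,\quad\langle\Gamma,bb^T\rangle=2m^2s,\quad\langle bb^T,b'b'^T\rangle=sp_T^2 .\tag{14}
$$

**The asymmetry.** The interference with QCD has the standard form (see, e.g., [3,5])

$$
\frac{d\hat\sigma}{dt}=-\frac{\alpha_s}{9s^3}\sum_h\left[2\left(F_{1h}-\tfrac16F_{8h}\right)(x'^2+m^2s)+\left(H_{1h}-\tfrac16H_{8h}\right)(x^2+m^2s)\right].
$$

Subtract the backward value from the forward one, and remove the positive factor $\alpha_s(x'-x)/9s^2$. With $D=(d+x)(d+x')=d^2+ds+s(m^2+p_T^2)$, a term $1/(d+x)$ in $H_1$ leaves $(d+p_T^2)/D$. The same term in $F_1$ leaves $-2(d+s-p_T^2)/D$. Cross-multiplication shows that

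$$
0\le\frac{d+p_T^2}{D}\le\frac1{d+s-p_T^2},\qquad0\le\frac{d+s-p_T^2}{D}\le\frac2{d+2m^2}.
$$

For $\sqrt s\ge450$ GeV and $m=172.5$ GeV, we also have $s-p_T^2\ge\frac34s+m^2\ge6m^2$.

Let $\delta{\cal A}^{\rm high}$ be the interference contribution to the asymmetry in this region, normalized to the SM rate. The inequalities above give

$$
-K\sum_h\left[4F_{1h}(2m^2)+\tfrac16H_{8h}(6m^2)\right]\le\delta{\cal A}^{\rm high}\le K\sum_h\left[H_{1h}(6m^2)+\tfrac23F_{8h}(2m^2)\right],\tag{15}
$$

where $K$ is the asymmetry per unit of a constant $H_1$.

Ref. [8] finds $\delta{\cal A}^{\rm high}=(0.087\,c_{Aa}+0.032\,c'_{Aa})({\rm TeV}/\Lambda)^2$, with an uncertainty of about 12%. By its Table 2, a heavy singlet scalar has $c'_{Aa}=2c_{Aa}=H_1\Lambda^2/2$. Thus $K=0.038\ {\rm TeV}^2$.

**The same-sign rate.** Let $\nu[f]=\int ds\,dt\,L_{uu}f/(64\pi s^2)$. Equations (9) and (14) imply

$$
\sigma_{tt}\ge\kappa^2\sum_{c,h}n_c\;\nu\!\left[4s(s-2m^2)F_{ch}^2+x^2H_{ch}^2\right],\qquad n_1=1,\quad n_8=\tfrac4{27}.\tag{16}
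$$

For 7 TeV and CTEQ6L1 densities, Ref. [7] gives two contact-operator coefficients. Comparison with Eq. (4) of [8] identifies them as

$$
E_2=\int ds\,L_{uu}\frac{\beta(s-m^2)}{96\pi}=2.06\ {\rm pb\,TeV^4},\qquad
|E_3|=\int ds\,L_{uu}\frac{\beta m^2}{16\pi}=0.416\ {\rm pb\,TeV^4}.
$$

It follows that $\nu[x^2]=E_2/2$, $\nu[x]=|E_3|/8m^2=1.75\ {\rm pb\,TeV^2}$, and $\nu[1]\le\nu[x]/2m^2=29.4$ pb.

For the first term of Eq. (16), use the variable $w=1/x$. It ranges over an interval of length $\beta/m^2$ centered on $1/2m^2$. Since $(xF)^2$ is convex in $w$,

$$
\int dt\,F^2=\int dw\,(xF)^2\ge4m^2\beta\,F(2m^2)^2 .
$$

Together with $s-2m^2\ge s/2$, this yields

$$
\nu[4s(s-2m^2)F^2]\ge2|E_3|\,F(2m^2)^2\ge(0.83\ {\rm pb\,TeV^4})\,F(2m^2)^2.\tag{17}
$$

For the second term, let $x_1=6m^2$. The ratio $H(x)/H(x_1)$ is a weighted average of the functions $[z_a+(1-z_a)x/x_1]^{-1}$, where $z_a=d_a/(d_a+x_1)$. By convexity,

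$$
\frac{H(x_1)^2}{H(x)^2}\le z+(1-z)\frac{x^2}{x_1^2},
$$

where $z\in[0,1]$ is the average of the $z_a$. Since $\nu[x^2]/x_1^2=32.3$ pb exceeds $\nu[1]$, we have $\nu[H^{-2}]\le32.3\ {\rm pb}/H(x_1)^2$. The Cauchy–Schwarz inequality then gives

$$
\nu[x^2H^2]\ge\frac{\nu[x]^2}{\nu[H^{-2}]}\ge(0.094\ {\rm pb\,TeV^4})\,H(6m^2)^2.\tag{18}
$$

**The bound.** We apply the Cauchy–Schwarz inequality once more, to Eq. (15) subject to Eqs. (16)–(18). The upper coefficient is $0.038\,[2(1/0.094+3/0.83)]^{1/2}$, and the lower one is $0.038\,[2(16/0.83+0.1875/0.094)]^{1/2}$. Rounding outwards,

$$
-\frac{0.25}{\kappa}\sqrt{\frac{\sigma_{tt}}{\rm pb}}\ \le\ \delta{\cal A}^{\rm high}\ \le\ \frac{0.21}{\kappa}\sqrt{\frac{\sigma_{tt}}{\rm pb}} .\tag{19}
$$

Here $\sigma_{tt}$ is the 7 TeV cross-section. The bound remains true with the 13 TeV cross-section, because the $uu$ luminosity is then larger at every $s$.

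For $\kappa=1$ and $\sigma_{tt}=1.6$ fb, Eq. (19) gives $-0.010\le\delta{\cal A}^{\rm high}\le0.0084$. By the estimates of section 4.1, with $\sigma_0\approx2$ pb in this region, the quadratic term and the rescaling of the SM asymmetry add at most about $0.003$. The data used in [9], $0.188\pm0.043$ against an SM value of $0.088$, called for a shift of $0.10$, or at least $0.014$ at $2\sigma$. At this same-sign rate, no aligned set of scalars and vectors reaches even the smaller figure.

### 4.3 Arbitrary phases

Finally we drop all conditions on the phases and the restriction $M_a\ge m$. We consider finitely many scalars and vectors with constant couplings.

**Scalars cannot hide a $Z'$.** In a block $h=h'$, the $g^{\mu\nu}$ terms of the vector propagators give multiples of $\Gamma$ in both channels, by the Fierz identity. Call their sum ${\cal M}_V$. Every other term is a multiple of $bb^T$ or $b'b'^T$.

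By Eq. (14) and its $u$-channel counterpart, the component of $\Gamma$ orthogonal to these two matrices has squared norm

$$
4s(s-2m^2)-4m^4s^2\,\frac{x^2+x'^2-2sp_T^2}{x^2x'^2-s^2p_T^4}=\frac{8s^2p_T^2}{m^2+2p_T^2}.
$$

Projecting on this component and using $\|\Gamma\|^2\le4s^2$, we find

$$
\sum|{\cal M}_{tt}|^2\ge\frac{2p_T^2}{m^2+2p_T^2}\sum|{\cal M}_V|^2 .\tag{20}
$$

For $p_T\ge m$, at least two thirds of the rate from ${\cal M}_V$ survives, whatever neutral scalars are added. The cancellation used in [13] can therefore remove this rate only at low $p_T$.

**The rate vanishes if and only if the masses and $u$–$t$ couplings conserve a top number.** Such a symmetry clearly forbids $uu\to tt$, as exploited in [4,11]. For the converse, suppose that $\sum|{\cal M}_{tt}|^2$ vanishes on an open set of $(s,t)$. Being a rational function, it then vanishes identically.

Let $G^c_{hh'}=\sum_ag_{ah}g_{ah'}$, summed over the vectors of mass $M$ and color $c$. At fixed $t$, the spin sum of $|k\cdot Rk|^2$ grows as $4s^2$ for all $h,h'$. The terms involving $b$ grow at most linearly in $s$. The double pole at $t=M^2$ therefore has the $s^2$ coefficient

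$$
4\sum_{hh'}\left(9|G^1_{hh'}|^2+2|G^8_{hh'}|^2\right).
$$

Hence every $G^c_{hh'}$ vanishes, and the vectors drop out of the amplitude.

For the scalars, fix $h,h'$ and put $Y_c(t)=\sum_a\lambda_{ah}\lambda_{ah'}/(M_a^2-t)$. The color flow $1\to3$, $2\to4$ has the amplitude

$$
\left[Y_1(t)-\tfrac16Y_8(t)\right]b_{h\sigma}b_{h'\sigma'}+\tfrac12Y_8(u)\,b'_{h'\sigma}b'_{h\sigma'} .
$$

The two-component vectors $b_h$ and $b'_{h'}$ have squared norms $x$ and $x'$. Their squared overlap is $sp_T^2$ for $h=h'$ and $m^2s$ otherwise. Both values are less than $xx'$ when $p_T\ne0$, so the two structures are independent. Thus $Y_8=Y_1=0$, and all their residues vanish.

Now take any class of $n$ fields with equal mass, spin and color. We have shown that its coupling vectors $c_L,c_R\in\mathbb C^n$ satisfy $c_h\cdot c_{h'}=0$, with no complex conjugation. An orthonormal basis $e_k$ of their span therefore obeys both $e_k^*\cdot e_l=\delta_{kl}$ and $e_k\cdot e_l=0$.

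It follows that the real vectors $\sqrt2\,{\rm Re}\,e_k$ and $\sqrt2\,{\rm Im}\,e_k$ are orthonormal. The combinations $e_k\cdot X$ are then canonically normalized complex fields of definite mass. Only these fields multiply the $\bar tu$ bilinears. Assigning them the same $U(1)$ charge as the top gives the required symmetry.

In particular, suppose that no two fields share the same mass, spin and color. Then $\sigma_{tt}>0$ for every non-zero choice of couplings. Both $\sigma_{tt}$ and $\sigma_X$ are homogeneous quartics in the couplings, so compactness of the unit sphere gives $\sigma_X\le C\sigma_{tt}$ for all phases. The constant $C$ depends on the spectrum and the colliders, but not on the couplings.

## 5 Conclusions

Table 1 summarizes our findings.

| Mediators | Phases | Result |
|---|---|---|
| Any number, masses and spins | $\kappa>0$ | $\kappa^2\hat\sigma_\parallel\le\hat\sigma_{tt}$ and $\kappa^2\hat\sigma_X\le3\hat\sigma_{tt}$ |
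| The same, in one color representation | aligned | $\hat\sigma_X\le\frac32\hat\sigma_{tt}$, which is optimal |
| Scalars and vectors with $M_a\ge m$ | $\kappa>0$ | $\kappa\,\delta{\cal A}^{\rm high}\le0.21\sqrt{\sigma_{tt}/{\rm pb}}$ |
| Scalars and vectors | arbitrary | Scalars cancel at most a fraction $m^2/(m^2+2p_T^2)$ of the rate from ${\cal M}_V$ |
| Scalars and vectors | arbitrary | $\sigma_{tt}=0$ exactly when top number is conserved |

*Table 1. Tree-level results for the interactions of section 2. The last three rows assume constant couplings.*

The correlation found numerically in [9] thus follows from a positivity property of the same-sign amplitude. In an aligned sector it cannot be evaded by adding mediators, raising their spin, changing their masses or form factors, or mixing color representations. For scalars and vectors, the known top-number construction is the only way to remove the signal entirely.

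The inequalities do not depend on experimental input, but the numerical exclusions do. ATLAS obtained its $1.6$ fb limit for contact-interaction kinematics. We have not recast that search, and lighter mediators will have a different acceptance and may face a weaker limit. For one specified model, a dedicated simulation will also give a tighter coefficient than Eq. (19), which must hold for all of them.

Since Eq. (1) holds bin by bin, same-sign limits reported in bins of $m_{tt}$ and $|\cos\theta|$ would remove most of this model dependence. They would constrain the corresponding $t\bar t$ observables for every aligned sector at once.
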